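# Blow-up avoids logarithmic zeros of the damping in the planar fully parabolic Keller–Segel system

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. We study nonnegative classical solutions of

$$u_t=\Delta u-\nabla\cdot(u\nabla v)+f,\qquad v_t=\Delta v-v+u,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega. \tag{1}$$

The main case is

$$f=\kappa(x)u-\mu(x)\frac{u^2}{\log^\beta(e+u)},\qquad \kappa,\mu\in C^0(\overline\Omega),\quad \mu\ge0,\quad\beta\ge0. \tag{2}$$

The solution class and the blow-up set $\mathcal B$ are those of the source paper [FLM], which treats $\beta=0$.

### Previous results

- Fuest, Lankeit and Mizukami [FLM] proved, for $\beta=0$, that $u$ is bounded on finite time intervals near every point where $\mu>0$. Thus $\mathcal B\subset\{\mu=0\}$. The parabolic–elliptic analogue is in [BFLM].
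- For constant $\mu>0$, boundedness is due to Osaki, Tsujikawa, Yagi and Mimura [OTYM] for $\beta=0$, and to Xiang [X] for $\beta<1$. Xiang also treats $\beta=1$ under an additional condition.
- The later refinements that I recall, such as iterated logarithms, concern damping terms $g(u)$ with $\int^\infty g(z)z^{-3}dz=\infty$. In (2), this means $\beta\le1$.
- Fuest [F] obtained blow-up at a power-type zero of $\mu$ in a parabolic–elliptic system.
- For $f=0$, Mizoguchi [M] proved that radial blow-up is of type II.

I could not search the literature, so this comparison and the references rely on the source and on memory.

### New results

For $0\le\beta<2$, let $\mathcal G$ be the set of points of $\overline\Omega$ having a relatively open neighbourhood $U$ such that

$$\int_U\exp(\mu^{-a})\,dx<\infty\quad\text{for some }a>\frac1{2-\beta}. \tag{3}$$

**Theorem 1.** Let $0\le\beta<2$, and let $(u,v)$ solve (1)–(2) on $[0,T_{\max})$.

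1. Every $x_0\in\mathcal G$ has, for each finite $T\le T_{\max}$, a neighbourhood on which $u$ is bounded for $0<t<T$. In particular, if $T_{\max}<\infty$,
$$\mathcal B\subset\overline\Omega\setminus\mathcal G\subset\{\mu=0\}.$$
2. If $T_{\max}=\infty$ and $\int_\Omega u$ is bounded, the local bound also holds with $T=\infty$.
3. If $\mathcal G=\overline\Omega$, then $u$ is bounded on $\Omega\times(0,T_{\max})$.

Condition (3) holds wherever $\mu>0$, so this contains the main theorem of [FLM]. It also holds if

$$\mu(x)\ge c\log^{-\alpha}\!\Big(e+\frac1{\operatorname{dist}(x,Z)}\Big),\qquad \alpha>0,\quad \alpha+\beta<2,$$

where $Z$ is a finite union of points and compact smooth arcs. Indeed, for $1/(2-\beta)<a<1/\alpha$ we have $\exp(\mu^{-a})\le C\operatorname{dist}(x,Z)^{-1/2}$.

Thus **$\mu$ may vanish along whole curves without allowing blow-up**. Even for constant $\mu$, the theorem **extends the admissible range from $\beta\le1$ to $\beta<2$**, with no condition on the mass or the size of $\mu>0$. For Hölder coefficients, part 3 and the local theory [FLM, Remark 1.2] give global bounded solutions.

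Theorem 1 follows from a local estimate under a logarithmically supercritical hypothesis. It only requires

$$-Ku(1+u)\le f\le Ku. \tag{4}$$

**Theorem 2.** Let $U\subset\overline\Omega$ be relatively open, $x_0\in U$, $0\le\gamma<2$, and $K,M,T>0$. There are a neighbourhood $U'$ of $x_0$ and a constant $C$ with the following property. Every nonnegative solution $(u,v)\in C^{2,1}(\overline\Omega\times[0,T])^2$ of (1), (4) with

$$\sup_t\int_\Omega(u+v)\le M,\qquad \int_0^T\!\!\int_U\frac{u^2}{\log^\gamma(e+u)}\le M \tag{5}$$

satisfies $u(\cdot,T)\le C$ on $U'$.

This also gives a quantitative type II statement without symmetry, including for the classical system $f=0$.

**Corollary 3.** If a solution of (1), (4) blows up at $x_0$ at a finite time $T$, then for every neighbourhood $U$ of $x_0$ and every $b\in[0,1)$,

$$\limsup_{t\nearrow T}\frac{(T-t)\|u(t)\|_{L^\infty(U)}}{|\log(T-t)|^{b}}=\infty .$$

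Finally, some restriction on the rate of vanishing is necessary, even for a single zero.

**Theorem 4.** Let $\Omega$ be the unit disc, $\beta=0$, $\kappa\ge0$ constant, and $\mu=|x|^p$ with $p>2$. For every $m>8\pi$ there are smooth radial data with $\int u_0=m$ such that $T_{\max}\le1$ and $\mathcal B=\{0\}$.

I do not claim that the exponent $2$ is optimal in Theorems 1, 2 or 4.

### Method and credit

The main new tool is the bounded functional $\int L\log(1+u/L)$, with a level $L(t)$ growing at the self-similar rate. We show that concentration compatible with (5) would make this functional grow beyond the total mass.

Logarithmic test functions go back to Nash and Moser. I also use small-mass regularity in the spirit of [NSS], the symmetrisation of [SS], and the Jensen argument of Brezis and Merle [BM]. Theorem 4 follows the energy–dissipation strategy of Winkler [W2] and Mizoguchi–Winkler. The versions needed here are proved below.

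## 2. Theorem 2 implies Theorem 1 and Corollary 3

Put $g=\mu u^2\log^{-\beta}(e+u)$ and choose $\gamma\in(\beta+1/a,2)$. At each point, either $\mu\ge\log^{\beta-\gamma}(e+u)$ or $u^2\le\exp(2\mu^{-1/(\gamma-\beta)})$. Since $1/(\gamma-\beta)<a$,

$$\frac{u^2}{\log^\gamma(e+u)}\le g+C\exp(\mu^{-a}). \tag{6}$$

Also,

$$\frac d{dt}\int_\Omega u+\int_\Omega g\le\|\kappa\|_\infty\int_\Omega u,\qquad \frac d{dt}\int_\Omega v=\int_\Omega (u-v).$$

In parts 1 and 2 of Theorem 1, the bounds (5) therefore hold uniformly on all subintervals of $(0,T)$ of length $\ell=\min\{1,T/2\}$. Apply Theorem 2 on $[t-\ell,t]$ for $t>\ell$, and use continuity on $[0,\ell]$.

In part 3, compactness gives (3) with $U=\overline\Omega$. Then (6) yields $\frac d{dt}\int u\le C-\int u$. So the mass is bounded, and parts 1 and 2 with a finite covering finish the proof.

Suppose Corollary 3 fails, and take $\gamma\in(1+b,2)$. The mass is bounded and $z\log^{-\gamma}(e+z)$ is increasing, so near $T$

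$$\int_U\frac{u^2}{\log^\gamma(e+u)}\le \frac{C}{(T-t)|\log(T-t)|^{\gamma-b}}.$$

This is integrable in time, so Theorem 2 excludes blow-up at $x_0$, a contradiction. ∎

## 3. Time-independent inequalities

We use the following standard inequalities of Sobolev, Nash and Ladyzhenskaya for compactly supported functions on $\mathbb R^2$:

$$\|z\|_2\le\|\nabla z\|_1,\quad \|z\|_6\le C\|\nabla z\|_{3/2},\quad \|z\|_2^2\le C\|z\|_1\|\nabla z\|_2,\quad \|z\|_4^2\le C\|z\|_2\|\nabla z\|_2 .$$

If $|\{|z|>\lambda\}|\le A\lambda^{-2}$ for all $\lambda>0$, the layer-cake formula gives

$$\int_{\{1<|z|\le b\}}|z|^2\le A(1+2\log b)\qquad(b\ge1). \tag{7}$$

Call $(n,V)$ **$A$-admissible** if $n\ge0$, $\sqrt n$ is Lipschitz with compact support, $V\in C_c^2(\mathbb R^2)$, and

$$\int n\le A,\qquad |\{|\nabla V|>\lambda\}|\le A\lambda^{-2}\quad(\lambda>0).$$

For such a pair, put

$$h=\Delta V+n,\qquad N=\|n\|_{3/2}^3,\qquad d=\|2\nabla\sqrt n-\sqrt n\,\nabla V\|_2^2+\|h\|_2^2 .$$

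All pairs in this section are $A$-admissible, and constants may depend on $A$.

**Lemma 5.**

(a) $\displaystyle\int_{\{|\nabla V|>1\}}|\nabla V|^2\le C\log(2+N+d)$.

(b) If $\Lambda>0$ and $m:=\int_{\{n>1/\Lambda\}}n\le\frac1{12}$, then $\|n\|_2^2\le4md+4A/\Lambda$.

*Proof.* (a) The set $E=\{|\nabla V|>1\}$ has measure at most $A$. Apply the Calderón–Zygmund estimate separately to the two terms of $\Delta V=h-n$. This gives

$$\|(|\nabla V|-1)_+\|_6\le C\|D^2V\|_{L^{3/2}(E)}\le C(d^{1/2}+N^{1/3}).$$

For $b=2+N+d$ we obtain $\int_{\{|\nabla V|>b\}}|\nabla V|^2\le Cb^{-4}(d^3+N^2)\le C$. Now use (7).

(b) Expanding the first square in $d$ and integrating by parts gives

$$4\|\nabla\sqrt n\|_2^2\le d-\|h\|_2^2-2\int n(h-n)\le d+3\|n\|_2^2 .$$

Also, $\|(n-1/\Lambda)_+\|_2^2\le\big(\int_{\{n>1/\Lambda\}}|\nabla n|\big)^2\le4m\|\nabla\sqrt n\|_2^2$. Hence

$$\|n\|_2^2\le2m(d+3\|n\|_2^2)+2A/\Lambda,$$

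and the claim follows because $6m\le\frac12$. ∎

**Lemma 6.** Given $d_0>0$ and $\varepsilon\in(0,1)$, the following holds for all sufficiently large $\Lambda$. If $d\le d_0$ and $N\le\Lambda$, then every disc of radius $\Lambda^{-\varepsilon}$ has $n$-mass at most $8\pi(1+\varepsilon)$.

*Proof.* Centre the disc at $0$. Constants here may depend on $d_0$ and $\varepsilon$. Let

$$P=-\tfrac1{2\pi}\log|\cdot|*(n1_{B_2}).$$

Then $\Delta(V-P)=h$ in $B_2$, and $\|\nabla(V-P)\|_{L^1(B_2)}\le C$. The Sobolev–Poincaré inequality and interior $H^2$ regularity bound $\nabla(V-P)$ in $H^1(B_1)$, hence in $L^q(B_1)$ for $q=4/\varepsilon$.

By interpolation, $\|n\|_{q/(q-1)}\le CN^{1/q}$. By Cauchy–Schwarz, $\|\nabla n-n\nabla V\|_1\le\sqrt{Ad}$. Therefore

$$\|\nabla n-n\nabla P\|_{L^1(B_1)}\le C\Lambda^{\varepsilon/4}. \tag{8}$$

Fix $\eta\in(0,\frac12)$. One of the radii $r=\eta^j\Lambda^{-\varepsilon/2}$, $0\le j<\lceil A/\eta\rceil$, satisfies $\int_{B_r\setminus B_{\eta r}}n\le\eta$. For large $\Lambda$ we have $\eta r\ge\Lambda^{-\varepsilon}$, so it suffices to bound $m_0=\int_{B_{\eta r}}n$.

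Let $Y(y)=y\phi(y/r)$, where $\phi\in C_c^\infty(B_1)$ is fixed and equals $1$ on $B_{1/2}$. Test (8) with $Y$ and symmetrise:

$$\left|\frac1{4\pi}\iint_{B_2\times B_2}\frac{(Y(y)-Y(z))\cdot(y-z)}{|y-z|^2}\,n(y)n(z)-\int n\operatorname{div}Y\right|\le C\Lambda^{-\varepsilon/4}.$$

The kernel and $\operatorname{div}Y$ are bounded by absolute constants. The kernel equals $1$ if both points lie in $B_{\eta r}$, and $0$ if both lie outside $B_r$. Its modulus is at most $2\eta$ if one point lies in $B_{\eta r}$ and the other outside $B_r$. Thus

$$\Big|\frac{m_0^2}{4\pi}-2m_0\Big|\le C\eta+C\Lambda^{-\varepsilon/4},$$

with $C$ independent of $\eta$. Choose $\eta$ small and then $\Lambda$ large. ∎

**Lemma 7.** Given $d_0,\varepsilon>0$, the following holds for all sufficiently large $\Lambda$. If $d\le d_0$ and $N\le\Lambda$, then every compactly supported Lipschitz function $\psi\ge0$ satisfies

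$$\int\Big(|\nabla\psi|^2+\psi\Delta V+\frac\psi2\Big)\ge\int n\psi-\int n\log(1+\Lambda n)-\varepsilon\log\Lambda .$$

*Proof.* We may assume $\varepsilon<\frac12$. It suffices to obtain the error $C\varepsilon\log\Lambda+C_{\varepsilon,d_0}$, where $C$ depends only on $A$.

Let $G$ be the kernel of $(1-\Delta)^{-1}$ on $\mathbb R^2$. It satisfies $G\in L^2$ and $0\le G(y)\le C+\frac1{2\pi}\log_+(1/|y|)$. Put

$$W=G*n,\qquad E=\int nW=\|\nabla W\|_2^2+\|W\|_2^2 .$$

Note that $\|W\|_2\le C$.

*Estimate of $E$.* Set $r=\Lambda^{-\varepsilon}$, $\ell=\Lambda^{-1/2}$ and $k(y)=\max\{1,r/\max(|y|,\ell)\}$. Then

$$\log_+(1/|y|)\le\log(1/r)+\log k(y)+\log_+(\ell/|y|).$$

By Hölder's inequality, the convolution of the last term with $n$ is at most $C\ell^{2/3}N^{1/3}\le C$. Hence

$$W\le W_1+C\varepsilon\log\Lambda+C,\qquad W_1:=\tfrac1{2\pi}(\log k)*n\ge0.$$

In particular, $E\le C\log\Lambda$.

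Let $m_*=8\pi(1+\varepsilon)$. By Lemma 6, the measure $m_*^{-1}n1_{B_r(y)}\,dz$ has mass at most $1$. Jensen's inequality for the convex function $e^t-1$, which vanishes at $0$, gives

$$e^{W_1}-1\le m_*^{-1}(k^{4+4\varepsilon}-1)*n .$$

Consequently $\int(e^{W_1}-1)\le C\ell^{-2-4\varepsilon}=Cb$, where $b=\Lambda^{1+2\varepsilon}$. The inequality $\log t\le t-1$ implies

$$nW_1\le n\log(1+bn)+\frac{e^{W_1}-1}{b}.$$

Since $\log(1+bn)\le\log(1+\Lambda n)+2\varepsilon\log\Lambda$, we obtain

$$E\le\int n\log(1+\Lambda n)+C\varepsilon\log\Lambda+C. \tag{9}$$

*Conclusion.* From $\Delta V=h-n$ and $n=W-\Delta W$,

$$\int\psi\Delta V-\int n\psi=-2\int\nabla W\cdot\nabla\psi+\int(h-2W)\psi .$$

The first term on the right is at least $-(1-\varepsilon)\|\nabla\psi\|_2^2-E/(1-\varepsilon)$. By Nash's and Young's inequalities, the second has modulus at most

$$C_{d_0}\|\psi\|_1^{1/2}\|\nabla\psi\|_2^{1/2}\le\tfrac12\|\psi\|_1+\varepsilon\|\nabla\psi\|_2^2+C_{\varepsilon,d_0}.$$

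Finally, use $E/(1-\varepsilon)\le E+C\varepsilon\log\Lambda$ and (9). ∎

## 4. Localisation

We begin the proof of Theorem 2. In Sections 4 and 5, constants depend only on $\Omega,U,x_0,\gamma,K,M,T$ unless indicated otherwise. We may assume $1<\gamma<2$. Apart from the trivial case $u\equiv0$, the strong maximum principle gives $u>0$ for $t>0$.

### 4.1 Consequences of the mass bound

Integrating the first equation and using $|f|=2f_+-f$ gives

$$\int_0^T\!\!\int_\Omega|f|\le C. \tag{10}$$

For $0<\sigma\le T$, the Neumann heat kernel is at most $C\sigma^{-1}e^{-|x-y|^2/(C\sigma)}$ [D, Chapter 3]. Moreover, by [W1, Lemma 1.3],

$$\|\nabla e^{\sigma\Delta}z\|_q\le C\sigma^{-3/2+1/q}\|z\|_1\qquad(1\le q\le\infty).$$

Apply these bounds to

$$v(t)=e^{t(\Delta-1)}v(0)+\int_0^te^{\sigma(\Delta-1)}u(t-\sigma)\,d\sigma .$$

For $t\in[T/2,T]$ they yield

$$\|v(t)\|_q\le C_q\quad(q<\infty),\qquad |\{|\nabla v(t)|>\lambda\}|\le C\lambda^{-2}. \tag{11}$$

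To see the second bound, split the integral at $\sigma=\rho^2$. This writes $\nabla v$ as a function of $L^1$ norm at most $C\rho$ plus a function bounded by $C/\rho$. Take $\rho=2C/\lambda$ for large $\lambda$. For small $\lambda$, use $|\Omega|<\infty$.

Splitting at $\sigma=\delta<T/2$ and using the kernel bound similarly gives, for relatively open sets $O'\Subset O\subset\overline\Omega$,

$$\sup_{O'}v(t)\le C_{O,O'}\Big(1+|\log\delta|+\delta^{1/2}\sup_{[t-\delta,t]}\|u\|_{L^2(O)}\Big). \tag{12}$$

### 4.2 Removing the boundary

If $x_0\in\partial\Omega$, parametrise a neighbourhood of $x_0$ in $U$ by a conformal map $\Phi$ from a half-disc, with $\Phi(0)=x_0$ and $|\Phi'(0)|=1$. The map can be taken smooth up to the flat boundary, which it sends into $\partial\Omega$. This follows from the Riemann mapping and Kellogg–Warschawski theorems, applied to a smooth simply connected subdomain that agrees with $\Omega$ near $x_0$.

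Pull back $u,v,f$ and reflect evenly. By the Neumann conditions, the reflected $u$ and $v$ are $C^{2,1}$. On a small disc $B_R$ they satisfy

$$Ju_t=\nabla\cdot(\nabla u-u\nabla v)+Jf,\qquad Jv_t=\Delta v+J(u-v). \tag{13}$$

Here $J$ is the even extension of $|\Phi'|^2$. It is Lipschitz, and $\frac12\le J\le2$ for small $R$. Extend it to $\mathbb R^2$ with these properties.

For interior $x_0$, translate and take $J=1$. In both cases, (5) and (10)–(12) carry over to $B_R$ with new constants.

### 4.3 Local regularity

Let $Q=O\times(t_1,T]$, with $O\subset B_R$ open and $t_1\ge T/2$. We say that a function is *controlled in $L^q$* if its $L^q$ norm on each compact subset of $Q$ is bounded independently of the solution.

We use the interior parabolic estimate and embedding [LSU, Chapter IV, §§9–10, and Lemma II.3.3]:

**(P)** Let $1<q<\infty$. If $z$ and $Jz_t-\Delta z$ are controlled in $L^q$, so are $z_t$ and $D^2z$. Moreover, $z$ is controlled in $L^{q_1}$ and $\nabla z$ in $L^{q_2}$ whenever $\frac1{q_1}\ge\frac1q-\frac12$ and $\frac1{q_2}\ge\frac1q-\frac14$. Strict inequality is required for an infinite exponent.

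By (5), (11) and (P), on $B_R\times(T/2,T]$,

$$u\text{ is controlled in }L^q\text{ for }q<2,\qquad \nabla v\text{ is controlled in }L^q\text{ for }q<4. \tag{14}$$

If $z\in C^{2,1}$ has compact spatial support and vanishes initially, multiplication by $-\Delta z$ gives the space-time estimate

$$\|\Delta z\|_{L^2}\le2\|z_t-J^{-1}\Delta z\|_{L^2}. \tag{15}$$

**Lemma 8.** The functions $u,\nabla u,v,\nabla v$ are controlled in $L^\infty$ on $Q$ if either

(a) $u$ is controlled in $L^2$ on $Q$, or

(b) $\int_Ou(t)\le\varepsilon_0:=\frac1{48}$ for all $t\in(t_1,T]$.

*Proof.* Let $\zeta$ be a smooth cutoff with compact support in $Q$ and values in $[0,1]$. It need not vanish at $t=T$.

(a) By (P), $\nabla v$ is controlled in $L^4$. For $z=\zeta u$,

$$\frac12\frac d{dt}\int Jz^2+\int|\nabla z|^2=\int u^2(|\nabla\zeta|^2+J\zeta\zeta_t)+\int(z\nabla z+uz\nabla\zeta)\cdot\nabla v+\int J\zeta zf .$$

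By Ladyzhenskaya's inequality, the right side is at most

$$\tfrac12\|\nabla z\|_2^2+C\|u\|_2^2+C\|\nabla v\|_4^4\|z\|_2^2,$$

with norms taken over the support of $\zeta(\cdot,t)$. Gronwall's lemma bounds $z$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$. So $u$ is controlled in $L^4$ and $\nabla u$ in $L^2$. By (P), $D^2v$ is controlled in $L^4$, and $\nabla v$ in every finite $L^q$.

The right side of

$$Ju_t-\Delta u=-\nabla u\cdot\nabla v-u\Delta v+Jf$$

is now controlled in $L^q$ for all $q<2$. By (P), $u$ is controlled in every finite $L^q$, and $\nabla u$ in $L^q$ for $q<4$. Hence $D^2v$ is controlled in every finite $L^q$, and $v,\nabla v$ in $L^\infty$. Two further applications of (P) to $u$, first with $q<4$ close to $4$ and then with $q=5$, prove the claim.

(b) Put $H(u)=(1+u)\log(1+u)-u\ge0$. Testing with $\zeta^2\log(1+u)$ gives

$$\begin{aligned}\frac d{dt}\int J\zeta^2H(u)+\int\frac{\zeta^2|\nabla u|^2}{1+u}
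={}&-\int\zeta^2\big(u-\log(1+u)\big)\Delta v+\int J\zeta^2f\log(1+u)\\&+\int H(u)\big(J(\zeta^2)_t+\Delta\zeta^2+\nabla\zeta^2\cdot\nabla v\big).\end{aligned}$$

By (4) and (14), the time integrals of the last two terms are bounded above. Applying (15) to $\zeta v$ gives $\|\zeta\Delta v\|_{L^2(Q)}\le2\|\zeta u\|_{L^2(Q)}+C$. Hence

$$I:=\iint\frac{\zeta^2|\nabla u|^2}{1+u}\le3\|\zeta u\|_{L^2(Q)}^2+C .$$

Apply $\|z\|_2\le\|\nabla z\|_1$ to $z=\zeta(u-1)_+$, and use $\int_{O\cap\{u>1\}}(1+u)\le2\varepsilon_0$. This gives $\|\zeta u\|_{L^2(Q)}^2\le8\varepsilon_0I+C$. Since $24\varepsilon_0<1$, part (a) applies. ∎

### 4.4 Reduction to the whole plane

Fix an integer $k$, depending only on the data, with $\sup_t\int_{B_R}Ju\le k\varepsilon_0/4$. Choose cutoffs $\varphi_1,\dots,\varphi_k$ with values in $[0,1]$ and disjoint supports in $B_R\setminus\overline{B_{R/2}}$. Let each $\varphi_i$ equal $1$ on an open annulus $A_i$ centred at $0$.

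By (14), $u\nabla v$ is controlled in $L^{6/5}$. Since $f\le Ku$, for $3T/4\le t_1\le t\le T$ we have

$$\int J\varphi_iu(t)\le\int J\varphi_iu(t_1)+C(T-t_1)^{1/6}.$$

Fix $t_1<T$ so that the last term is at most $\varepsilon_0/4$. For some $i$ the first term on the right is also at most $\varepsilon_0/4$. Then $\int_{A_i}u\le\varepsilon_0$ on $[t_1,T]$.

Put $t_2=(t_1+T)/2$. By Lemma 8, the functions $u,\nabla u,v,\nabla v$ are uniformly bounded on compact subsets of $A_i$ for $t\in[t_2,T]$. There are only $k$ possible indices, so the dependence of $i$ on the solution does not affect the constants.

Choose radial cutoffs $\zeta,\chi\in C_c^\infty(B_R)$ with values in $[0,1]$, equal to $1$ on the disc enclosed by $A_i$, and with gradients compactly supported in $A_i$. Require $\chi=1$ near $\operatorname{supp}\zeta$. Set

$$\tilde u=\zeta^2u,\qquad\tilde v=\chi v.$$

On $\mathbb R^2\times[t_2,T]$,

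$$J\tilde u_t=\nabla\cdot(\nabla\tilde u-\tilde u\nabla\tilde v)+\tilde f,\qquad J\tilde v_t=\Delta\tilde v+J\tilde u+\tilde g, \tag{16}$$

where

$$\begin{aligned}\tilde f&=J\zeta^2f-2\nabla\zeta^2\cdot\nabla u-u\Delta\zeta^2+u\nabla\zeta^2\cdot\nabla v,\\ \tilde g&=J(\chi-\zeta^2)u-J\chi v-2\nabla\chi\cdot\nabla v-v\Delta\chi.\end{aligned}$$

The bounds on the annulus, together with (10) and (11), give

$$\tilde f\le C(1+\tilde u),\quad\iint|\tilde f|\le C,\quad\|\tilde g(t)\|_2\le C,\quad|\{|\nabla\tilde v(t)|>\lambda\}|\le C\lambda^{-2}. \tag{17}$$

## 5. Proof of Theorem 2

Let $X(t)=\int J\tilde u^2$. It suffices to prove

$$\max_{t\in[t_2,T]}(t-t_2)^6X(t)\le C, \tag{18}$$

because Lemma 8(a) then bounds $u(\cdot,T)$ on $B_{R/4}$.

Suppose the maximum is at least $1$ and is attained at $t_*$. Define $S$ by $X(t_*)=e^{3S}$. We derive a contradiction when $S$ exceeds a constant depending only on the data, which proves (18). Below, $o(1)$ refers to $S\to\infty$, uniformly over the solutions considered.

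We have $t_*-t_2\ge e^{-S/2}$. For large $S$, maximality gives

$$X\le64e^{3S}\quad\text{on }[t_*-3e^{-S},t_*]. \tag{19}$$

By the bounds on the annulus and (12) with $\delta=e^{-3S}$,

$$v\le CS\quad\text{on }\operatorname{supp}\chi\times[t_*-2e^{-S},t_*]. \tag{20}$$

For $s\in[S,2S]$, put $\tau=e^{-s}$ and $t=t_*-\tau$, so that $dt=\tau\,ds$. Define

$$n(y)=\tau(J\tilde u)(\sqrt\tau\,y,t),\qquad V(y)=\tilde v(\sqrt\tau\,y,t).$$

These pairs are $A$-admissible for a fixed $A$. Let $N(s)$ and $d(s)$ be the quantities of Section 3, and write $\langle z\rangle=\frac1S\int_S^{2S}z\,ds$.

### Step 1. Averaged bounds

We claim that

$$\langle N\rangle\le CS^{\gamma-1},\qquad\langle d\rangle\le C. \tag{21}$$

For the first bound, split $\int\tilde u^{3/2}$ at $u=e^{6S}$. The upper part is bounded by (19). Cauchy–Schwarz on the lower part gives

$$\frac N\tau\le C\Big(\int\tilde u^{3/2}\Big)^2\le C+CS^\gamma\int_{B_R}\frac{u^2}{\log^\gamma(e+u)}.$$

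Integrate in $t$ and use (5).

For the second bound, put $\xi=\log u-v$ and

$$F=\int\chi^2\Big(Ju(\xi-1)+\frac12|\nabla v|^2+\frac12Jv^2\Big),\qquad D=\int\chi^2\big(u|\nabla\xi|^2+Jv_t^2\big).$$

From (13),

$$F'+D=-\int(u\xi\nabla\xi+v_t\nabla v)\cdot\nabla\chi^2+\int J\chi^2f\xi .$$

The first integral has modulus at most $D/2+C$, because $u\xi^2$ and $\nabla v$ are bounded on $\operatorname{supp}\nabla\chi$. On the set in (20), condition (4) gives

$$f\xi\le Ku\log_+u+C+CS|f|.$$

The space-time integral of the right side is at most $CS$, by (10) and (14). Also, $F(t_*)\ge-CS$ by (20).

By (14), there is $t_3\in[t_*-2e^{-S},t_*-e^{-S}]$ with $\int_{\operatorname{supp}\chi}|\nabla v(t_3)|^3\le Ce^S$. Using (7) with $b=e^S$, we get $\int\chi^2|\nabla v(t_3)|^2\le CS$. Together with $u\log u\le3Su+e^{-3S}u^2$, (11) and (19), this gives $F(t_3)\le CS$. Hence

$$\int_{t_3}^{t_*}D\,dt\le CS.$$

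Finally, $\Delta\tilde v+J\tilde u=J\chi v_t-\tilde g$, and

$$2\nabla\sqrt{J\tilde u}-\sqrt{J\tilde u}\,\nabla\tilde v=\zeta\sqrt{Ju}\,\nabla\xi+2\sqrt u\,\nabla(\zeta\sqrt J).$$

Thus $d\le C\tau(1+D)$, which proves (21).

### Step 2. The concentrated mass is small on average

Set

$$\Lambda=S^{\gamma/2},\qquad m(s)=\int_{\{n>1/\Lambda\}}n .$$

Since $\gamma<2$, we have $S^{\gamma-1}\ll\Lambda\ll S$. We claim that

$$\langle m\rangle=o(1). \tag{22}$$

Define

$$L=\frac1{S\tau},\qquad w=\log\Big(1+\frac{\tilde u}L\Big),\qquad\theta=\frac{\tilde u}{\tilde u+L},\qquad\psi=w-\theta .$$

Then

$$\partial_L(Lw)=\psi,\quad\partial_{\tilde u}(Lw)=1-\theta,\quad\nabla\psi=\theta\nabla w,\quad\psi\ge\frac{\theta^2}2,\quad \frac{dL}{dt}=\frac L\tau.$$

Therefore (16) gives the key identity

$$\frac d{dt}\int JLw\,dx=L\mathcal Q+\int(1-\theta)\tilde f\,dx,\qquad \mathcal Q=\int\Big(|\nabla w|^2+\psi\Delta\tilde v+\frac{J\psi}\tau\Big)dx .$$

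We have $0\le\int JLw\le\int J\tilde u\le C$ and $L\,dt=ds/S$. Integrating and using (17) yields

$$\langle\mathcal Q\rangle\le C. \tag{23}$$

In the variable $y=x/\sqrt\tau$,

$$\mathcal Q=\int\big(|\nabla w|^2+\psi\Delta V+J\psi\big)dy,\qquad w=\log(1+Sn/J).$$

We bound $\mathcal Q$ from below in two ways.

*At every time*, integration by parts, $J\psi\ge\theta^2/4$ and Lemma 5(a) give

$$\begin{aligned}\mathcal Q&\ge\int\Big(|\nabla w|^2-\theta\nabla w\cdot\nabla V+\frac{\theta^2}4\Big)\ge\frac14\int\theta^2(1-|\nabla V|^2)\\&\ge-C\log(2+N+d)\ge-C\log S-C\,\frac{2+N+d}S .\end{aligned} \tag{24}$$

Now fix $d_0,\varepsilon>0$, and call $s$ *good* if $d\le d_0$ and $N\le\Lambda$. By (21), the remaining times occupy a fraction of $[S,2S]$ that is at most $C/d_0+CS^{\gamma/2-1}$.

*At good times*, use $|\nabla w|\ge|\nabla\psi|$, $J\ge\frac12$ and $\psi\ge\log(1+Sn)-2$. For large $S$, Lemma 7 gives

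$$\mathcal Q\ge\int n\log\frac{1+Sn}{1+\Lambda n}-\varepsilon\log S-C.$$

The quotient is at least $1$ everywhere, and at least $S/(2\Lambda)$ where $n>1/\Lambda$. So at good times

$$\mathcal Q\ge\big((1-\tfrac\gamma2)m-\varepsilon\big)\log S-C. \tag{25}$$

Combine (23)–(25) with (21), and use $m\le A$ at the remaining times. We obtain

$$\Big(1-\frac\gamma2\Big)\langle m\rangle\le\varepsilon+\frac C{d_0}+CS^{\gamma/2-1}+\frac C{\log S}$$

for all $S\ge S_0(\varepsilon,d_0)$, with $C$ independent of $\varepsilon$ and $d_0$. Since $\varepsilon$ and $d_0$ are arbitrary, (22) follows.

### Step 3. Contradiction

By (21), (22) and Chebyshev's inequality, there is $s_0\in[S,2S]$ with $d(s_0)\le C$ and $m(s_0)=o(1)$. At this time, Lemma 5(b) gives $\|n\|_2=o(1)$, and hence $\|\Delta V\|_2\le C$. With $\tau_0=e^{-s_0}$ and $t_0=t_*-\tau_0$, this reads

$$\tau_0X(t_0)=o(1),\qquad\tau_0\|\Delta\tilde v(t_0)\|_2^2\le C. \tag{26}$$

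Let $[t_0,t']\subset[t_0,t_*]$ be the maximal interval on which $\tau_0X\le1$. The function $z=\tilde v-\tilde v(t_0)$ vanishes at $t_0$ and solves

$$Jz_t-\Delta z=J\tilde u+\tilde g+\Delta\tilde v(t_0).$$

Since $t'-t_0\le\tau_0$, estimates (15), (17) and (26) imply $\int_{t_0}^{t'}\|\Delta\tilde v\|_2^2\le C$.

By (16), (17) and Ladyzhenskaya's inequality,

$$\frac12X'+\|\nabla\tilde u\|_2^2=-\frac12\int\tilde u^2\Delta\tilde v+\int\tilde u\tilde f\le\|\nabla\tilde u\|_2^2+C(1+\|\Delta\tilde v\|_2^2)(1+X).$$

Gronwall's lemma gives $\tau_0X\le C\tau_0(1+X(t_0))=o(1)$ on $[t_0,t']$. For large $S$, continuity therefore forces $t'=t_*$. But then

$$e^{3S}=X(t_*)\le\tau_0^{-1}\le e^{2S},$$

a contradiction. This proves (18), and with it Theorem 2. ∎

## 6. Proof of Theorem 4

Write $r=|x|$. For $0<\lambda<1$, take

$$v_0=2\log\frac2{\lambda^2+r^2},\qquad u_0=\frac{m\,e^{v_0}}{\int_\Omega e^{v_0}}.$$

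Standard local theory (see [FLM, Remark 1.2]) gives a unique maximal solution. It is radial, and $\mathcal B\ne\emptyset$ if $T_{\max}<\infty$. Suppose that $T_{\max}>1$. All constants below are independent of $\lambda$ and of $t\in(0,1]$.

The mass is at most $me^\kappa$. Moreover,

$$v\le C_\varepsilon r^{-\varepsilon}\qquad(0<\varepsilon<1). \tag{27}$$

For $e^{t(\Delta-1)}v_0$, this follows from $v_0\le C_\varepsilon r^{-\varepsilon}$ and the Gaussian kernel bound. The Duhamel term is radial and bounded in $W^{1,q}$ for every $q\in(1,2)$, so it is at most $C_qr^{-(2-q)/q}$.

Put

$$F=\int u(\log u-1-v)+\frac12\int(|\nabla v|^2+v^2),\qquad D=\int u|\nabla(\log u-v)|^2+\int v_t^2,$$

and $E=1+\sqrt D$. The function $F$ is continuous on $[0,1]$, and

$$F'=-D+\int(\kappa u-\mu u^2)(\log u-v). \tag{28}$$

Since $\int e^{v_0}=4\pi\lambda^{-2}(1+\lambda^2)^{-1}$ and $\frac12\int|\nabla v_0|^2=16\pi\log(1/\lambda)+O(1)$,

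$$F(0)=-2(m-8\pi)\log(1/\lambda)+O(1). \tag{29}$$

**Pointwise bounds.** Let $\mathsf m(r)=\int_{B_r}u$. The second equation and (27) give $2\pi rv_r=-\mathsf m+O(rE)$. Hence

$$\int_{B_r}x\cdot(\nabla u-u\nabla v)=2\pi r^2u-2\mathsf m+\frac{\mathsf m^2}{4\pi}+O(rE).$$

The left side is $O(rE)$ by Cauchy–Schwarz. It follows that

$$r^2u\le CE,\qquad(\mathsf m-8\pi)_+\le C\min\{1,rE\}. \tag{30}$$

Since $p>2$, (27) and (30) give $\int\mu u^2v\le CE\int r^{p-2}vu\le CE$. We also have $-\mu u^2\log u\le C$ and $\int u(\log u-v)\le F+C$. As $\kappa\ge0$ is constant, (28) yields

$$F'\le-\tfrac12D+C\qquad\text{whenever }F\le0. \tag{31}$$

**A lower bound for $F$.** Integration by parts and Young's inequality give

$$\int uv=\mathsf m(1)v(1)-\int_0^1\mathsf m\,v_r\,dr\le C+\frac12\int|\nabla v|^2+\int_0^1\frac{\mathsf m^2}{4\pi r}\,dr .$$

Let $u_1$ be the restriction of $u$ to a centred disc, chosen so that its mass function is $\mathsf m_1=\min\{\mathsf m,8\pi\}$. Let $\phi\in H_0^1(\Omega)$ solve $-\Delta\phi=u_1$. Then

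$$\int u_1\phi=\|\nabla\phi\|_2^2=\int_0^1\frac{\mathsf m_1^2}{2\pi r}\,dr.$$

The Moser–Trudinger inequality states that $\log\int e^\phi\le\frac1{16\pi}\|\nabla\phi\|_2^2+C$. With Jensen's inequality and $\int u_1\le8\pi$, it gives $\int u_1(\phi-\log u_1)\le\frac12\|\nabla\phi\|_2^2+C$. Therefore

$$\int u\log u\ge\int_0^1\frac{\mathsf m_1^2}{4\pi r}\,dr-C.$$

Combining these bounds with (30),

$$F\ge-C-\int_0^1\frac{\mathsf m^2-\mathsf m_1^2}{4\pi r}\,dr\ge-C(1+\log E). \tag{32}$$

**Conclusion.** By (31) and (32), there is $C_0>4$ such that $F'\le-F^2/4$ whenever $F\le-C_0$. By (29), $F(0)<-C_0$ for small $\lambda$. Then $F$ cannot remain finite on $[0,1]$, a contradiction.

Thus $T_{\max}\le1$ and $\mathcal B\neq\emptyset$. Theorem 1 gives $\mathcal B=\{0\}$. ∎
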